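\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The typical structure of regular $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeCamillis and Gao recently found the degree at which a random regular triangle-free graph becomes bipartite, and they conjectured the location of the corresponding thresholds for larger cliques and for longer odd cycles. We confirm both predictions. More generally, for every strictly $2$-balanced, edge-critical graph $H$ of chromatic number $r+1\ge3$, we give an explicit function $d_H(n)$ with the following property. If $d\ge(1+\eps)d_H$, then almost all $d$-regular $H$-free graphs on $n$ vertices are $r$-colorable, whereas if $d_0(r)\le d\le(1-\eps)d_H$, then almost none are. (When $r=2$, we take $n$ even.) The proof combines the defect-counting method of Balogh, Morris, Samotij, and Warnke with a Janson-type inequality for random multipartite graphs with prescribed degrees.
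\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Forbidding a single subgraph can impose a rigid global structure on almost all graphs that obey the restriction. Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} proved that a typical triangle-free graph is bipartite, and Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} proved that a typical $K_{r+1}$-free graph is $r$-colorable. Pr\"omel and Steger~\cite{PS} asked how many edges are needed for this structure to emerge. Sharp answers were given for odd cycles by Osthus, Pr\"omel, and Taraz~\cite{OPT} and for cliques by Balogh, Morris, Samotij, and Warnke~\cite{BMSW}.

The same question for regular graphs was taken up only recently. DeCamillis and Gao~\cite{DG} showed that, for even $n$, a uniformly random $d$-regular triangle-free graph on $n$ vertices becomes bipartite at $d=\frac{\sqrt3}{2}\sqrt{n\log n}$. This is exactly the average degree at the threshold of~\cite{OPT}. They conjectured that the thresholds for all odd cycles and for all cliques are likewise unaffected by regularity~\cite[Conjectures~1.16 and~1.17]{DG}.

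Such statements cannot be obtained by conditioning. Regularity is an event of probability about $e^{-\Theta(n\log d)}$, while near the threshold the graphs that one has to exclude form a polynomially small fraction. Moreover, the proofs in~\cite{BMSW,OPT} rest on correlation inequalities for product measures, which do not apply once the degrees are fixed.

\subsection{Main result}

Let $H$ be a graph with $v_H$ vertices, $e_H$ edges, and chromatic number $r+1\ge3$. It is \emph{edge-critical} if deleting some edge makes it $r$-colorable. It is \emph{strictly $2$-balanced} if
\[
\frac{e_J-1}{v_J-2}<m_2(H):=\frac{e_H-1}{v_H-2}
\]
for every proper subgraph $J$ with at least three vertices. Cliques and odd cycles have both properties. For such an $H$, the graph obtained by adding one edge to the complete $r$-partite graph with parts of size $s$ contains $(\pi_H+o(1))s^{v_H-2}$ copies of $H$, where $\pi_H>0$ is a constant. Define $p_H$ and $d_H$ by
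\begin{equation}\label{eq:dH}
\pi_H\left(\frac nr\right)^{v_H-2}p_H^{\,e_H-1}=\left(2-\frac1{m_2(H)}\right)\log n,
\qquad d_H=\left(1-\frac1r\right)np_H .
\end{equation}
Write $\cF_{n,d}(H)$ for the family of $d$-regular $H$-free graphs on $[n]=\{1,\dots,n\}$.

\begin{thm}\label{thm:main}
For every $r\ge2$ there is an integer $d_0=d_0(r)$, with $d_0(2)=2$, such that the following holds for every strictly $2$-balanced, edge-critical graph $H$ with $\chi(H)=r+1$ and every $\eps>0$. Suppose that $\cF_{n,d}(H)$ is non-empty and that $n$ is even if $r=2$. If $G$ is a uniformly random member of $\cF_{n,d}(H)$, then, as $n\to\infty$,
\[
\Pr(G\text{ is $r$-colorable})\to
\begin{cases}
0 & \text{if } d_0\le d\le(1-\eps)d_H,\\
1 & \text{if } d\ge(1+\eps)d_H.
\end{cases}
\]
\end{thm}

The parity condition is necessary, since a regular bipartite graph of positive degree has even order. Both cliques and odd cycles have $\pi_H=1$, and so, for odd $\ell$,
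\begin{align*}
d_{C_\ell}&=\frac2n\left(\frac{\ell}{\ell-1}\left(\frac n2\right)^{\ell}\log n\right)^{1/(\ell-1)},\\
d_{K_{r+1}}&=\frac{r-1}{r}\,n\left(\frac{2r+2}{r+2}\left(\frac rn\right)^{r-1}\log n\right)^{1/\left[\binom{r+1}2-1\right]}.
\end{align*}
These are the average degrees at the thresholds of~\cite{OPT} and~\cite{BMSW}. Theorem~\ref{thm:main} therefore proves the conjecture of DeCamillis and Gao on odd cycles in full, and it proves their conjecture on cliques for all $d\ge d_0(r)$.

The conjecture on cliques also predicts an earlier transition at bounded degree, which we do not study. For bounded $d$ and $r\ge3$, almost all $d$-regular graphs are $K_{r+1}$-free, so this is a question about the chromatic number of ordinary random regular graphs. For large $r$, the results of Coja-Oghlan, Efthymiou, and Hetterich~\cite{CEH} answer it for all but at most one value of $d$, which is as much as the conjecture asks.

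\subsection{Related work}

To our knowledge, $K_3$ was the only graph for which the threshold in Theorem~\ref{thm:main} was known. For graphs with a given number of edges, Engelberg, Samotij, and Warnke~\cite{ESW} found the order of magnitude of the threshold for every $H$ that we consider. The constant in~\eqref{eq:dH} also governs when the largest $H$-free subgraph of $G(n,p)$ is $r$-colorable, by work of Hoshen and Samotij~\cite{HS} and of Hoshen, Samotij, and Zhukovskii~\cite{HSZ}.

Our strategy is that of~\cite{BMSW}. One fixes a near-optimal coloring, classifies the possible graphs of monochromatic edges, and weighs their number against the configurations that they forbid. From that paper we take the use of a bounded-degree subgraph, the split into low and high degrees, and the treatment of high degrees by means of Lemma~\ref{lem:boxes}. The last of these was adapted to general $H$ in~\cite{ESW}. What is new here is the machinery of Sections~\ref{sec:col} and~\ref{sec:janson}, which makes this strategy work for fixed degrees. It uses switchings in the tradition of McKay and Wormald~\cite{MW}, as does~\cite{DG}, together with the proof of Janson's inequality due to Boppana and Spencer~\cite{BS}.

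\subsection{Outline of the paper}

Section~\ref{sec:outline} describes the proof informally, and Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:col} compares the numbers of $r$-partite graphs with nearby degree sequences. Section~\ref{sec:janson} contains the Janson-type inequality. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:zero} and~\ref{sec:one}.

\subsection{Notation}

We fix $H$ as in Theorem~\ref{thm:main} and assume that $n$ is large. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $H$. Logarithms are natural, and $L=\log n$. Graphs are identified with their edge sets, and $\Gamma(x)$ denotes the neighborhood of $x$. A \emph{partition} is an ordered partition $\Pi=(V_1,\dots,V_r)$ of $[n]$, and we also write $\Pi$ for the complete $r$-partite graph with these parts. The edges of $G\setminus\Pi$ are the \emph{defects} of $G$. We put
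\[
m=\frac{dn}2,\qquad e_r=\left(1-\frac1r\right)\frac{n^2}2,\qquad p=\frac m{e_r},\qquad
\lambda=n^{v_H-2}p^{e_H-1},\qquad \mu_1=\frac{\pi_H\lambda}{r^{v_H-2}}.
\]
Thus $d\le pn\le2d$ and $2m\le pn^2\le4m$. Let $\cF=\cF_{n,d}(H)$, and let $\cC\subseteq\cF$ be the family of $r$-colorable $d$-regular graphs on $[n]$. For a graph $F$, let
\[
\cG(\Pi,F)=\{G\text{ $d$-regular}: F\subseteq G\subseteq F\cup\Pi\},\qquad N(\Pi)=|\cG(\Pi,\emptyset)|.
\]
Finally, $G_p$ is the random subgraph of $G$ that keeps each edge independently with probability~$p$.

\section{Outline of the proof}\label{sec:outline}

\subsection{Why is $d_H$ the threshold?}

The following heuristic is the one in~\cite{BMSW}. Let $\Pi$ have parts of size about $n/r$, and let $G$ be a random $d$-regular subgraph of $\Pi$. Adding a given defect to $G$ creates about $\mu_1$ copies of $H$ on average, so it should create none with probability about $e^{-\mu_1}$. Allowing one defect multiplies the number of graphs by a factor of order $m$. The two effects cancel when $me^{-\mu_1}\approx1$, and this gives~\eqref{eq:dH}. Regularity can force defects to come in pairs, but that only squares the expression.

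\subsection{Sketch of the proof of the $0$-statement}

We switch two edges of a colorable graph to create one defect in $V_1$ and one in $V_2$. This gains a factor of order $m^2$. We then show that the resulting graph is $H$-free with probability at least $e^{-(2+o(1))\mu_1}$, and that it almost always determines $\Pi$.

\subsection{Sketch of the proof of the $1$-statement}

We cover the non-colorable members of $\cF$ by descriptions, each consisting of a graph that must be present and a family of graphs that must be absent. If there are very many defects, then we can afford to ignore regularity and use the ordinary Janson inequality. Otherwise we need a version for fixed degrees that loses almost nothing in the exponent.

To prove one, we set aside a small \emph{reserve} of vertices and discard the forbidden graphs that meet it. Any edge outside the reserve can then be inserted or deleted, with all degrees repaired using only pairs that meet the reserve. These repairs are invisible to the forbidden graphs. Hence we can estimate probabilities conditioned on the absence of any collection of forbidden graphs, and such estimates replace the FKG inequality.

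\section{Preliminaries}\label{sec:prelim}

\subsection{Tools}

For an indexed family $\cB=(B_i)$ of non-empty graphs, repetitions allowed, let
\[
\mu=\sum_ip^{e(B_i)},\qquad \Delta=\sum_{i\ne j,\ B_i\cap B_j\neq\emptyset}p^{e(B_i\cup B_j)}.
\]
A graph \emph{avoids} $\cB$ if it contains no $B_i$. Janson's inequality~\cite[Theorem~8.1.1]{AS} states that $(K_n)_p$ avoids $\cB$ with probability at most $e^{-\mu+\Delta/2}$. If we keep each index with probability $q\in[0,1]$, then the expected exponent for the resulting subfamily is $-q\mu+q^2\Delta/2$. Hence
\begin{equation}\label{eq:janson}
\Pr\big((K_n)_p\text{ avoids }\cB\big)\le\exp(-q\mu+q^2\Delta/2).
\end{equation}

\begin{lemma}[{\cite[Lemma~3.6]{BMSW}}]\label{lem:boxes}
For all $k$ and $\alpha>0$ there is $\tau>0$ with the following property. Let $A_1,\dots,A_k$ be finite sets, let $2\le s\le\min_i|A_i|$, and let $M\subseteq\prod_iA_i$ satisfy $|M|\le\tau\prod_i|A_i|$. If $W_i\subseteq A_i$ are independent, uniformly random $s$-sets, then $|M\cap\prod_iW_i|>s^k/2$ with probability at most $\alpha^s$.
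\end{lemma}

The next statement is the container theorem for $H$-free graphs~\cite[Theorem~2.3]{ST} (see also~\cite{BMS}), with the removal lemma~\cite{EFR} and the stability theorem~\cite{Si} applied to each container.

\begin{thm}\label{thm:cont}
For every $\delta'>0$ there are $\gamma,C>0$ such that the following holds for large $n$. Each $H$-free graph $G$ on $[n]$ can be assigned a tuple of at most $C$ subgraphs of $G$, with at most $Cn^{2-1/m_2(H)}$ edges in total, and a graph $\hat G\supseteq G$ that depends only on this tuple. Moreover, either $e(\hat G)\le e_r-\gamma n^2$, or $e(\hat G\setminus\Pi)\le\delta'n^2$ for some partition $\Pi$.
\end{thm}

\begin{thm}[Erd\H{o}s and Simonovits~\cite{ES}]\label{thm:ES}
There is $c_0=c_0(H)>0$ such that, for large $n$, every $H$-free graph on $[n]$ with minimum degree greater than $(1-c_0)(1-1/r)n$ is $r$-colorable.
\end{thm}

Since $H$ is strictly $2$-balanced, there is $c=c(H)>0$ such that, if $p\ge n^{-1/m_2(H)}$, then every $J\subseteq H$ satisfies
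\begin{equation}\label{eq:bal}
n^{v_J}p^{e_J}\ge n^2p\ \text{ if }e_J\ge1,\qquad n^{v_J-2}p^{e_J-1}\ge n^c\ \text{ if }e_J\ge2\text{ and }J\ne H.
\end{equation}

\subsection{Standing assumptions}

Let $\kappa=1/(40v_H)$. Everywhere except in Section~\ref{sec:small}, we assume that $dn$ is even, that $n$ is even if $r=2$, and that
\[
d\ge n^{20\kappa}\qquad\text{and}\qquad p\le1-c_0 .
\]
Theorem~\ref{thm:ES} disposes of larger $p$. As $H$ contains a cycle, $1-1/m_2(H)\ge1/(v_H-1)$, and so $d_H\gg n^{20\kappa}$. Put
\[
Q=p^{-m}(1-p)^{m-e_r},\qquad \theta=L^{-10},\qquad \Lambda=Q\exp(-mL^{-22}).
\]
We shall see that $Q$ is a rough estimate for $|\cC|$, and that families of size $\Lambda$ are negligible.

\subsection{Ignoring the degrees}

A given subgraph of $\Pi$ with $m-t$ edges equals $\Pi_p$ with probability $p^{m-t}(1-p)^{e(\Pi)-m+t}$. Also $e_r-e(\Pi)=\frac12\sum_i(|V_i|-n/r)^2$. Hence, for every graph $T$ disjoint from $\Pi$ and every family $\cA$, the number of $m$-edge graphs $G$ with $G\setminus\Pi=T$ and $G\cap\Pi\in\cA$ is at most
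\begin{equation}\label{eq:crude}
Q\left(\frac p{c_0}\right)^{e(T)}\exp\Big(-\frac p2\sum_i\big(|V_i|-n/r\big)^2\Big)\,\Pr(\Pi_p\in\cA).
\end{equation}

Call $\Pi$ \emph{$\gamma$-balanced} if $\big||V_i|-n/r\big|\le\gamma n$ for all $i$. A graph $G$ is \emph{$\gamma$-uniform} (with respect to $\Pi$) if $\Pi$ is $\gamma$-balanced and
\[
\big|e_G(A,B)-p|A||B|\big|\le\gamma m
\]
whenever $A$ and $B$ are subsets of different parts.

\begin{lemma}\label{lem:unif}
There are at most $e^{-n}\Lambda$ pairs $(G,\Pi)$ such that $G$ has $m$ edges, $e(G\setminus\Pi)\le mn^{-\kappa}$, and $G$ is not $\theta$-uniform with respect to $\Pi$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:crude}. If $\Pi$ is not $\theta$-balanced, then the exponential factor is at most $e^{-\theta^2m}$. Otherwise, by Chernoff's inequality, $\Pi_p$ fails to be $\theta$-uniform with probability at most $4^ne^{-\Omega(\theta^2m)}$. Summing over $\Pi$ and $T$ costs a factor of $r^n\exp(O(mn^{-\kappa}L))$. The total is $Qe^{-\Omega(\theta^2m)}\le e^{-n}\Lambda$.
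\end{proof}

\section{On $r$-colorable regular graphs}\label{sec:col}

We first show that each missing edge costs a factor of $O(p)$, wherever the missing degree is located.

\begin{lemma}\label{lem:raise}
There are $\gamma_0>0$ and $K_0\ge1$, depending only on $H$, such that the following holds. Let $\Pi$ be a partition, with $|V_1|=|V_2|$ if $r=2$. Suppose that $d_x\le d$ for all $x\in[n]$ and that $\sum_x(d-d_x)=2t\le\gamma_0m$. Then at most $(K_0p)^tN(\Pi)$ subgraphs of $\Pi$ with degree sequence $(d_x)$ are $\gamma_0$-uniform.
\end{lemma}

\begin{proof}
Let $\cA_0$ be the family of these graphs, and assume that it is non-empty. List each vertex $x$ exactly $d-d_x$ times and split the list into $t$ pairs. If $r=2$, we make each pair meet both parts. This is possible because the parts have equal sizes and equal degree sums.

Let $x,y$ be the $\ell$th pair, where $x=y$ is allowed. Given $G\in\cA_{\ell-1}$, choose distinct vertices $a,b,b',a'\notin\{x,y\}$ such that $ab,b'a'\in G$ and $xa,bb',a'y\in\Pi\setminus G$. Delete the first two pairs and add the other three. This raises the degrees of $x$ and $y$ and changes no other degree. Let $\cA_\ell$ be the family of all resulting graphs. Its members are $4\gamma_0$-uniform and have maximum degree at most $d$, and $\cA_t\subseteq\cG(\Pi,\emptyset)$. It is enough to show that $|\cA_{\ell-1}|=O(p)|\cA_\ell|$.

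Since $p\le1-c_0$, the vertex $x$ has a set $A$ of at least $c_0n/(4r)$ non-neighbors in some part $V_i\not\ni x$. Choose $A'\subseteq V_j$ for $y$ in the same way. If $r=2$, then $i\ne j$. So for every $r$ there are distinct indices $k\ne i$ and $l\ne j$. If $\gamma_0$ is small, then uniformity has three consequences: at least half of the vertices of $V_k$ have at least $p|A|/2$ neighbors in $A$; at least half of those of $V_l$ have at least $p|A'|/2$ neighbors in $A'$; and there are $\Omega(n^2)$ non-edges $bb'$ between these two halves. This gives $\Omega(p^2n^4)$ choices of $(a,b,b',a')$. Only $O(n^2d+nd^2)$ of them repeat a vertex or use $x$ or $y$.

Conversely, the operation is undone by choosing $a\in\Gamma(x)$, $a'\in\Gamma(y)$, and an oriented edge $bb'$. This can be done in at most $d^3n\le p^3n^4$ ways.
\end{proof}

\begin{cor}\label{cor:lower}
$|\cC|\ge Q\exp(-mn^{-3\kappa})$.
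\end{cor}

\begin{proof}
Let $\Pi$ have parts as equal as possible, and let $p'=(1-n^{-4\kappa})p$. By Chernoff's inequality, with probability at least $1/2$ the graph $\Pi_{p'}$ is $\gamma_0$-uniform, has maximum degree at most $d$, and has $m-t$ edges for some $0\le t\le2mn^{-4\kappa}$. Each such outcome has probability at most $Q^{-1}\exp(O(mn^{-4\kappa}L))$. Hence there are at least $Q\exp(-O(mn^{-4\kappa}L))$ such graphs. They have at most $n^n$ degree sequences, and by Lemma~\ref{lem:raise} each sequence accounts for at most $K_0^tN(\Pi)$ of them. As $N(\Pi)\le|\cC|$, the bound follows.
\end{proof}

If $r=2$, then $N(\Pi)=0$ unless the parts are equal, so we need a substitute for $N(\Pi)$. In this case let $N_0$ be the common value of $N$ on partitions with equal parts, and put $N^*(\Pi)=2^{-s}N_0$, where $s=\big||V_1|-n/2\big|$. If $r\ge3$, put $N^*(\Pi)=N(\Pi)$. In either case,
\begin{equation}\label{eq:Nstar}
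\sum_\Pi N^*(\Pi)\le3\sum_\Pi N(\Pi).
\end{equation}

\begin{lemma}\label{lem:fixed}
There is $K_1=K_1(H)\ge1$ such that, if $e(F)\le m/L$, then at most $(K_1p)^{e(F)}N^*(\Pi)$ members of $\cG(\Pi,F)$ are $\theta$-uniform.
\end{lemma}

\begin{proof}
If $r\ge3$, apply Lemma~\ref{lem:raise} to the graphs $G\setminus F$. Suppose that $r=2$, that $|V_1|=n/2+s$ with $s\ge0$, and that $\cG(\Pi,F)$ is non-empty. Comparing the degree sums of the two parts gives
\begin{equation}\label{eq:sd}
sd=e(F[V_1])-e(F[V_2])\le e(F).
\end{equation}
Fix a set $S$ of $s$ vertices of $V_1$, and let $\Pi'$ be obtained by moving $S$ to $V_2$. For a $\theta$-uniform $G\in\cG(\Pi,F)$, let $F'$ consist of the at most $sd$ edges of $G\setminus F$ that meet $S$. Then $G\setminus(F\cup F')$ is an $o(1)$-uniform subgraph of $\Pi'$, and its degrees are determined by $F\cup F'$. By Lemma~\ref{lem:raise}, the number of such $G$ is at most
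\[
\sum_{F'}(K_0p)^{e(F)+e(F')}N_0\le(K_0p)^{e(F)}(1+K_0p)^{sn}N_0\le(K_0p)^{e(F)}e^{2K_0sd}\,2^sN^*(\Pi).
\]
Now use~\eqref{eq:sd}.
\end{proof}

\section{A Janson inequality for regular graphs}\label{sec:janson}

\subsection{Setup}

Fix $\Pi$ and a graph $F$ with $e(F)\le mn^{-\kappa}$, and write $\cG=\cG(\Pi,F)$. In Sections~5.1--5.3 we assume that $|\cG|\ge\Lambda$. By Lemma~\ref{lem:unif}, $\Pi$ is then $\theta$-balanced. Let $\eta_0=\eta_0(H)$ be a small constant, let $L^{-2}\le\eta\le\eta_0$, and let $\rho=\lceil\eta n\rceil$. Choose sets $R_i\subseteq V_i$ of size $\rho$. Their union $R$ is the \emph{reserve}.

The edges of $G\setminus F$ are called \emph{free}. For $x\notin V_j$, let $Y_j(x)$ be the number of free edges from $x$ to $R_j$. A family $\cD\subseteq\cG$ is \emph{admissible} if $|\cD|\ge\Lambda$ and
\[
G\in\cD,\quad G'\in\cG,\quad G'-R\subseteq G-R\qquad\Longrightarrow\qquad G'\in\cD .
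\]
We write $\Pr_\cD$ for the uniform measure on $\cD$. By Lemma~\ref{lem:unif},
\begin{equation}\label{eq:mostunif}
\Pr_\cD(G\text{ is not $\theta$-uniform})\le e^{-n}.
\end{equation}

Changing $O(1)$ edges of a $\theta$-uniform graph leaves it $2\theta$-uniform. Since $\theta\le\eta^5$ and $e(F)\le\theta m$, every $2\theta$-uniform $G\in\cG$ has the following two properties.
\begin{enumerate}[(U1)]
\item If $i\ne j$, $A\subseteq R_i$, and $B\subseteq R_j$, then there are $p|A||B|+O(\eta p\rho^2)$ free edges between $A$ and $B$.
\item All but $O(\eta p\rho)$ vertices are \emph{ordinary}, meaning that they have at most $(p+\eta)\rho$ neighbors in each set $R_j$ outside their own part.
\end{enumerate}
Indeed, if every vertex of a set $A\subseteq V_i$ has more than $(p+\eta)\rho$ neighbors in $R_j$, then $\eta\rho|A|\le2\theta m$, which gives (U2). We shall use without comment that $1-p\ge c_0$ and that $p\rho\le3\eta d$.

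\subsection{Degrees into the reserve}

\begin{lemma}\label{lem:deg}
Let $x\in V_i$ and $j\ne i$. Each of the following conclusions holds with probability at least $1-\exp(-n^\kappa)$.
\begin{enumerate}[(a)]
\item If $\cD$ is admissible and $\deg_F(x)\le\eta^2d$, then under $\Pr_\cD$ we have $Y_j(x)\ge(1-O(\eta))(1-p)^2p\rho$.
\item If $p\le\eta^2$, then under $\Pr_\cG$ we have $Y_j(x)\le(1+O(\eta))p\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n_k$ count the graphs in $\cD$ with $Y_j(x)=k$, and let $n_k'$ count those among them that are $\theta$-uniform. Take one of the latter, with $k\le p\rho$. Choose a free edge $xy$ such that $y$ is ordinary and $y\notin R_j$. There are $(1-O(\eta))d$ choices. Then choose a free edge $ax'$ with $a\in R_i\setminus\Gamma(y)$ and $x'\in R_j\setminus\Gamma(x)$. Both of these sets have size at least $(1-p-\eta)\rho$, so (U1) gives at least $(1-O(\eta))(1-p)^2p\rho^2$ choices. Replace $xy$ and $ax'$ by $xx'$ and $ay$. Both new edges meet $R$, so the new graph lies in $\cD$, and it has $Y_j(x)=k+1$.

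Each graph arises in at most $(k+1)\rho d$ ways, as one sees by choosing $x'$, $a$, and $y$ in turn. Thus
\[
y^*n_k'\le(k+1)n_{k+1},\qquad\text{where }y^*=(1-O(\eta))(1-p)^2p\rho\le p\rho .
\]
By~\eqref{eq:mostunif}, we get $n_k\le(1-\eta)n_{k+1}+e^{-n}|\cD|$ whenever $k+1\le(1-\eta)y^*$. Iterating $\lfloor\eta y^*\rfloor$ times shows that, for $k\le(1-2\eta)y^*$,
\[
n_k\le\big((1-\eta)^{\lfloor\eta y^*\rfloor}+ne^{-n}\big)|\cD|.
\]
Since $\eta^2y^*\ge n^{19\kappa}$, summing over $k$ proves (a).

(b) Define $n_k$ and $n'_k$ as before, with $\cD=\cG$, and run the same switching backwards. Given a $\theta$-uniform graph with $Y_j(x)=k+1$, choose a free edge $xx'$ with $x'\in R_j$. Then choose a free edge $ay$ with $a\in R_i\setminus\Gamma(x')$ and $y\notin R_j\cup\Gamma(x)$. The number of choices for $ay$ is at least
\[
d\rho-2e(F)-2d^2-O(p\rho^2)=(1-O(\eta))d\rho .
\]
Replace $xx'$ and $ay$ by $xy$ and $ax'$. By (U1), each resulting graph arises in at most $(1+O(\eta))dp\rho^2$ ways. Hence $(k+1)n'_{k+1}\le(1+O(\eta))p\rho\,n_k$, and we conclude as in~(a).
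\end{proof}

\subsection{Inserting and deleting edges}

Let $B\subseteq\Pi\setminus F$ have at most $e_H$ edges, and let $xy\in B$, where $x\in V_i$ and $y\in V_j$. A \emph{hexagon} for $xy$ is a cycle $xabb'a'y$ with $a,b'\in R_j\setminus V(B)$ and $b,a'\in R_i\setminus V(B)$. It is \emph{on} in $G$ if $xy,ab,b'a'$ are free edges and $xa,bb',a'y$ are non-edges. It is \emph{off} if $xa,bb',a'y$ are free edges and the other three pairs are non-edges. \emph{Flipping} a hexagon from one state to the other produces another member of $\cG$. Apart from $xy$, a flip affects only pairs that meet $R$ and do not lie in $B$.

If $G\in\cG$ is $2\theta$-uniform, then the following hold.
\begin{enumerate}[(H1)]
\item At most $(1+O(\eta))p^2\rho^4$ hexagons are on. If $xy\in G$ and $p\le\eta^2$, then at least $(1-O(\eta))p^2\rho^4$ are on.
\item At most $(1+O(\eta))Y_j(x)Y_i(y)p\rho^2$ hexagons are off. If $xy\notin G$ and both $Y_j(x)$ and $Y_i(y)$ are at least $(1-p)^2p\rho/2$, then at least $(1-O(\eta))(1-p)^2Y_j(x)Y_i(y)p\rho^2$ are off.
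\end{enumerate}
The upper bounds are immediate from (U1). For the lower bound in (H1), note that $d\le\eta\rho$. Using (U1) twice, choose $ab$ with $a\notin\Gamma(x)$, and then $b'a'$ with $b'\notin\Gamma(b)$ and $a'\notin\Gamma(y)$. For the lower bound in (H2), use (U2) to choose $a$ and $a'$ ordinary. Then use (U1) to choose a free edge between $R_i\setminus\Gamma(a)$ and $R_j\setminus\Gamma(a')$.

\begin{lemma}\label{lem:upper}
Let $\cD$ be admissible, and let $B\subseteq\Pi\setminus F$ have at most $e_H$ edges.
\begin{enumerate}[(a)]
\item We have $\Pr_\cD(B\subseteq G)\le(5p/\eta^2)^{e(B)}$.
\item If $p\le\eta^2$ and $|\cD|\ge n^{-5}|\cG|$, then $\Pr_\cD(B\subseteq G)\le(1+O(\eta))p^{e(B)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial if $p>\eta^2$ or $B=\emptyset$, so assume otherwise. Start with the family of $\theta$-uniform graphs in $\cD$ that contain $B$. Delete the edges of $B$ one at a time, by flipping hexagons that are on in all possible ways. All graphs obtained lie in $\cD$. By (H1), (H2), and the bound $Y_j(x)\le d$, the size of the family before each step is at most
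\[
\frac{(1+O(\eta))d^2p\rho^2}{p^2\rho^4}\le\frac{4p}{\eta^2}
\]
times its size after that step. Together with~\eqref{eq:mostunif}, this gives (a).

For (b), first discard the graphs in which some $Y_j(x)$ violates the bound of Lemma~\ref{lem:deg}(b). They form a fraction at most $rn^6\exp(-n^\kappa)$ of $\cD$, which is $o(\eta p^{e_H})$. The flips change each $Y_j(x)$ by $O(1)$, so the ratio in each step is now at most $(1+O(\eta))p$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $B,B_1,\dots,B_k\subseteq\Pi\setminus F$ each have at most $e_H$ edges and no vertex in $R$. Suppose that $\deg_F(x)\le\eta^2d$ for every $x\in V(B)$. Let $\cD$ consist of the graphs in $\cG$ that avoid $B_1,\dots,B_k$, and suppose that $|\cD|\ge\Lambda$. Then
\[
\Pr_\cD(B\subseteq G)\ge(1-O(\eta))(1-p)^{7e_H}p^{e(B)}-\left(\frac5{\eta^2}\right)^{e_H}\sum_{i\colon B_i\cap B\ne\emptyset}p^{e(B\cup B_i)}.
\]
\end{lemma}

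\begin{proof}
The family $\cD$ is admissible. Let $\cA$ consist of the $\theta$-uniform $G\in\cD$ such that the bound of Lemma~\ref{lem:deg}(a) holds for all $x\in V(B)$ and all $j$, and such that $G\cup B$ avoids $B_1,\dots,B_k$. If $G\in\cD$ and $B_i\subseteq G\cup B$, then $B_i$ shares an edge with $B$ and $B_i\setminus B\subseteq G$. So, by Lemmas~\ref{lem:deg}(a) and~\ref{lem:upper}(a),
\begin{equation}\label{eq:PA}
\Pr_\cD(\cA)\ge1-O(\eta)-\sum_{i\colon B_i\cap B\ne\emptyset}(5p/\eta^2)^{e(B_i\setminus B)}.
\end{equation}

For $B'\subseteq B$, let $\cA_{B'}=\{G\in\cA\colon B\setminus G=B'\}$. Starting from $\cA_{B'}$, insert the edges of $B'$ one at a time, by flipping hexagons that are off in all possible ways. The graphs obtained stay in $\cD$, because outside $R$ they are contained in $G\cup B$. By (H1) and (H2), each step multiplies the size of the family by at least
\[
p'=(1-O(\eta))(1-p)^6p\le p.
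\]
Thus $\Pr_\cD(\cA_{B'})\le(p')^{-e(B')}\Pr_\cD(B\subseteq G)$. Summing over $B'$ yields
\[
\Pr_\cD(B\subseteq G)\ge\left(\frac{p'}{1+p'}\right)^{e(B)}\Pr_\cD(\cA)\ge\big((1-p)p'\big)^{e(B)}\Pr_\cD(\cA),
\]
and the lemma follows from~\eqref{eq:PA}.
\end{proof}

\subsection{The inequality}

We now drop the assumptions on $F$ and $\cG$ made in Section~5.1.

\begin{prop}\label{prop:janson}
For every constant $\eta\in(0,\eta_0]$ there are a constant $K=K(H,\eta)\ge1$ and a number $\sigma=(1-O(\eta))(1-p)^{7e_H}\le1$ such that the following holds. Let $\Pi$ be a partition and $F$ a graph. Let $\cB$ be a family of non-empty subgraphs of $\Pi\setminus F$, each with at most $e_H$ edges and with no vertex of $F$-degree greater than $\eta^2d$. For $q\in[0,1]$, put
\[
w=(Kp)^{e(F)}\exp(-\sigma q\mu+Kq^2\Delta).
\]
Then the number of graphs in $\cG(\Pi,F)$ that avoid $\cB$ is at most
\begin{enumerate}[(a)]
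\item $wQ$, and
\item $wN^*(\Pi)+\Lambda$, provided that $e(F)\le mn^{-\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $K=\max\{1/c_0,K_1,(5/\eta^2)^{e_H}\}$. Part (a) follows from~\eqref{eq:crude} and~\eqref{eq:janson}, since the event $F\cap\Pi\subseteq\Pi_p$ is independent of the event that $\Pi_p$ avoids $\cB$.

For (b), we may assume that at least $\Lambda$ members of $\cG=\cG(\Pi,F)$ avoid $\cB$. Choose the sets $R_i$ uniformly at random. Discard the members of $\cB$ that have a vertex in $R$, and keep each remaining one independently with probability $q$. Call the resulting family $B_1,\dots,B_k$, and let $\mu'$ and $\Delta'$ be its parameters. Then $\mathbb E\mu'\ge(1-O(\eta))q\mu$ and $\mathbb E\Delta'\le q^2\Delta$.

Let $\cD_i$ consist of the graphs in $\cG$ that avoid $B_1,\dots,B_i$. All these families have size at least $\Lambda$, so Lemma~\ref{lem:lower} gives
\[
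\frac{|\cD_k|}{|\cG|}=\prod_{i=1}^k\big(1-\Pr_{\cD_{i-1}}(B_i\subseteq G)\big)\le\exp\big(-(1-O(\eta))(1-p)^{7e_H}\mu'+K\Delta'\big).
\]
For some outcome the exponent is at most its expectation. Hence the proportion of $\cG$ that avoids $\cB$ is at most $\min\{1,\exp(-\sigma q\mu+Kq^2\Delta)\}$. Finally, $|\cG|\le(K_1p)^{e(F)}N^*(\Pi)+\Lambda$ by Lemmas~\ref{lem:unif} and~\ref{lem:fixed}.
\end{proof}

\subsection{Uniqueness of the coloring}

Call $G$ \emph{rigid} if any two partitions with respect to which it has at most two defects differ only in the order of their parts.

\begin{lemma}\label{lem:rigid}
Let $T$ be a graph with at most two edges, none of them in $\Pi$, and suppose that $|\cG(\Pi,T)|\ge\max\{\Lambda,n^{-3}N(\Pi)\}$. Then all but a fraction $n^{-6}$ of the graphs in $\cG(\Pi,T)$ are rigid.
\end{lemma}

\begin{proof}
By~\eqref{eq:mostunif} and Lemma~\ref{lem:deg}(a) with $\eta=\eta_0$, all but a fraction $n^{-7}$ of these graphs are $\theta$-uniform and have the following property, for some $c=c(H)>0$: every vertex has at least $cd$ neighbors in each part other than its own.

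Next we count the $\theta$-uniform graphs in which some non-empty set of $s\le n/L^2$ vertices spans at least $f=\lceil cds/4\rceil$ edges of $\Pi$. Here $N^*(\Pi)=N(\Pi)$, by~\eqref{eq:sd} if $r=2$. By Lemma~\ref{lem:fixed}, their number is at most
\[
K_1^2N(\Pi)\sum_sn^s\binom{s^2}{f}(K_1p)^f\le K_1^2N(\Pi)\sum_sn^s\big(O(s/n)\big)^f\le n^{-10}N(\Pi).
\]

We show that every remaining graph $G$ is rigid. Let $\Pi'=(V_1',\dots,V_r')$ satisfy $e(G\setminus\Pi')\le2$. For $i\ne j$, uniformity gives $|V_i\cap V'_l|\,|V_j\cap V'_l|\le\theta n^2$. So each $V'_l$ meets at most one $V_i$ in more than $\sqrt\theta\,n$ vertices. Each $V_i$ meets some $V'_l$ in more than that many. After reordering $\Pi'$, the set $S=\bigcup_i(V_i\setminus V'_i)$ therefore has at most $r^2\sqrt\theta\,n\le n/L^2$ elements.

A vertex of $S\cap V'_j$ has at least $cd$ neighbors in $V_j$. At most two of them lie in $V'_j$, and the others lie in $S$. So $S$ spans at least $(cd-2)|S|/2$ edges of $\Pi$, which forces $S=\emptyset$.
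\end{proof}

By Corollary~\ref{cor:lower}, the partitions with $N(\Pi)<\Lambda$ contribute $o(|\cC|)$ to $\sum_\Pi N(\Pi)$. Applying Lemma~\ref{lem:rigid} with $T=\emptyset$ to the other partitions, and recalling~\eqref{eq:Nstar}, we obtain
\begin{equation}\label{eq:sumN}
\sum_\Pi N^*(\Pi)=O(|\cC|).
\end{equation}

\section{The $0$-statement}\label{sec:zero}

We must show that $|\cC|=o(|\cF|)$ when $d_0\le d\le(1-\eps)d_H$.

\subsection{Very small degrees}\label{sec:small}

Suppose that $3\le d\le n^{20\kappa}=n^{1/(2v_H)}$. McKay, Wormald, and Wysocka~\cite{MWW} proved that, if $(d-1)^{2g-1}=o(n)$, then a random $d$-regular graph has girth greater than $g$ with probability $\exp\big(-\sum_{i=3}^g(d-1)^i/(2i)+o(1)\big)$. Taking $g=v_H$, we see that such a graph is $H$-free with probability at least $e^{-O(\sqrt n)}$.

By~\cite{MW}, the number of $d$-regular graphs is
\[
\frac{(2m)!}{m!\,2^m(d!)^n}\,e^{-O(d^2)}\ge\left(\frac{en}d\right)^m(3\sqrt d)^{-n}e^{-O(d^2)}.
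\]
On the other hand, $|\cC|\le r^n(e\cdot e_r/m)^m=r^n\big((1-1/r)en/d\big)^m$. Hence
\[
\frac{|\cC|}{|\cF|}\le\Big(3r\sqrt d\,(1-1/r)^{d/2}\Big)^ne^{O(\sqrt n)},
\]
which tends to zero once $d$ exceeds a constant depending only on $r$.

It remains to treat $r=2$ and fixed $d\ge2$. The numbers of cycles of lengths $3,\dots,g$ in a random $d$-regular graph converge to independent Poisson variables with means $(d-1)^i/(2i)$, see~\cite{Bo,Wo}. The graph is therefore $H$-free with probability bounded away from zero. Since the sum of these means over odd $i$ diverges, it is bipartite with probability $o(1)$.

\subsection{Counting graphs with two defects}

Now let $n^{20\kappa}\le d\le(1-\eps)d_H$. Then $\mu_1\le2L$, and
\begin{equation}\label{eq:mu-small}
\mu_1\le(1-\eps)\log m+O(1).
\end{equation}
Indeed, $\mu_1=O(1)$ if $p\le n^{-1/m_2(H)}$. Otherwise $\log m\ge(2-1/m_2(H))L-O(1)$, and~\eqref{eq:mu-small} follows from~\eqref{eq:dH}.

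Fix a partition with $N(\Pi)\ge n^8\Lambda$, and let $T$ range over the graphs consisting of one edge inside $V_1$ and one inside $V_2$. By Lemma~\ref{lem:unif}, most members of $\cG(\Pi,\emptyset)$ have $\Omega(m^2)$ pairs of disjoint edges between $V_1$ and $V_2$. Replacing such a pair $xx',yy'$ (with $x,y\in V_1$) by $xy,x'y'$ gives a member of some $\cG(\Pi,T)$, and each graph arises at most twice. Therefore
\begin{equation}\label{eq:two}
\sum_T|\cG(\Pi,T)|=\Omega(m^2)N(\Pi).
\end{equation}
By symmetry all terms are equal, so each is at least $n^{-3}N(\Pi)\ge n^5\Lambda$.

\begin{lemma}\label{lem:free}
For each such $T$, a fraction at least $\frac12e^{-(2+o(1))\mu_1}$ of the graphs in $\cG(\Pi,T)$ are both $H$-free and rigid.
\end{lemma}

\begin{proof}
We use Section~\ref{sec:janson} with $F=T$, with $\eta=L^{-2}$, and with a reserve disjoint from $V(T)$. Note that $p\le\eta^2$. Every copy of $H$ in $\Pi\cup T$ uses an edge of $T$. Consider the copies $H'$ that use exactly one edge of $T$ and have no vertex in $R$, and let $B_1,\dots,B_k$ be the corresponding graphs $H'\setminus T$. As $\Pi$ is $\theta$-balanced, $kp^{e_H-1}\le(2+o(1))\mu_1$.

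Let $\cD_i$ consist of the graphs in $\cG=\cG(\Pi,T)$ that avoid $B_1,\dots,B_i$. By induction on $i$ and Lemma~\ref{lem:upper}(b),
\[
\frac{|\cD_i|}{|\cG|}\ge\big(1-(1+O(\eta))p^{e_H-1}\big)^i\ge e^{-(2+o(1))\mu_1}\ge n^{-5}.
\]
The last bound shows that $\cD_i$ is admissible and large enough for the next step.

Of the remaining copies of $H$, there are $O(\eta n^{v_H-2})$ that use one edge of $T$ and meet $R$, and $O(n^{v_H-4})$ that use both edges of $T$. By Lemma~\ref{lem:upper}(b), a random member of $\cD_k$ contains one of them with probability $O(\eta\lambda+\lambda/m)=o(1)$. By Lemma~\ref{lem:rigid}, at most $n^{-6}|\cG|=o(|\cD_k|)$ graphs fail to be rigid.
\end{proof}

By~\eqref{eq:mu-small}, \eqref{eq:two}, and Lemma~\ref{lem:free}, at least $m^\eps N(\Pi)$ rigid members of $\cF$ have exactly two defects with respect to $\Pi$. Each of them is counted by at most $r!$ partitions. Hence, by Corollary~\ref{cor:lower},
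\[
r!\,|\cF|\ge m^\eps\Big(\sum_\Pi N(\Pi)-r^nn^8\Lambda\Big)\ge(1-o(1))m^\eps|\cC|.
\]
This proves the $0$-statement.

\section{The $1$-statement}\label{sec:one}

From now on $d\ge(1+\eps)d_H$, and we may assume that $\eps\le1$. Our goal is to show that $|\cF\setminus\cC|=o(|\cC|)$. We have $\lambda=\Omega(L)$ and
\begin{equation}\label{eq:mu-large}
(1-p)^{7e_H}\mu_1\ge(1+2\eps-o(1))\log m .
\end{equation}
If $p\le Ln^{-1/m_2(H)}$, this follows from~\eqref{eq:dH}, because $e_H\ge3$. For larger $p$, the left-hand side is $\Omega(L^2)$.

\subsection{Almost $r$-colorability}

For each $G\in\cF$, fix a partition $\Pi(G)$ that minimizes the number of defects.

\begin{lemma}\label{lem:approx}
For every $\eta>0$ and every sufficiently small $\delta>0$, there is $c>0$ such that all but $Qe^{-cm}$ graphs $G\in\cF$ have the following property: $\Pi(G)$ is $\eta$-balanced and $e(G\setminus\Pi(G))\le\delta m$.
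\end{lemma}

\begin{proof}
We first count the graphs that have more than $\delta m$ defects with respect to every partition. Apply Theorem~\ref{thm:cont} with $\delta'$ much smaller than $\delta$. Fix a tuple, with union $S$ and container $\hat G$, and let $\cA$ be the family of those graphs that are assigned this tuple. As in~\eqref{eq:crude},
\[
|\cA|\le Q(1-p)^{e_r-e(\hat G)}\,\Pr(\hat G_p\in\cA).
\]
If $e(\hat G)\le e_r-\gamma n^2$, this is at most $Qe^{-\gamma m}p^{e(S)}$. Otherwise $e(\hat G\setminus\Pi)\le\delta'n^2$ for some $\Pi$. Since $e(S)=o(m)$, each member of $\cA$ contains $S$ and at least $\delta m/2$ further edges of $\hat G\setminus\Pi$. In this case
\[
|\cA|\le Qe^{O(\delta'm)}p^{e(S)}\big(O(\delta'/\delta)\big)^{\delta m/2}\le Qe^{-\delta m}p^{e(S)}.
\]
The sum of $p^{e(S)}$ over all tuples is at most $(C+1)\sum_s(2^Cen^2p/s)^s$, where $s\le Cn^{2-1/m_2(H)}=o(m)$. This is $e^{o(m)}$.

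By~\eqref{eq:crude}, the number of graphs that have at most $\delta m$ defects with respect to some partition that is not $\eta$-balanced is at most $r^nQ\,(O(1/\delta))^{\delta m}e^{-\eta^2m}$. For small $\delta$, this is at most $Qe^{-\eta^2m/2}$.
\end{proof}

\subsection{Parameters}

Choose a constant $\eta$ that is small in terms of $H$ and $\eps$, and let $K$ and $\sigma$ be given by Proposition~\ref{prop:janson}. Next choose $\nu$ small in terms of $\eps$ and $K$, and then $\beta>0$ with
\begin{equation}\label{eq:beta}
\beta\le\eta^2/2\qquad\text{and}\qquad\beta\log(2eK/\beta)\le\nu/4 .
\end{equation}
Let $D=\lfloor\nu d/L\rfloor$. Two further constants, $\alpha$ and $\tau$, are chosen in Section~\ref{sec:high}. The constant $\delta$ is chosen last, and is small in terms of all the others.

\subsection{Setup}

Fix an $\eta$-balanced partition $\Pi$. Let $\cF^*(\Pi)$ consist of the $G\in\cF$ with $\Pi(G)=\Pi$ and $1\le e(G\setminus\Pi)\le\delta m$. For such a $G$, let $T=G\setminus\Pi$. Moving one vertex cannot reduce the number of defects, so
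\begin{equation}\label{eq:unfriendly}
\text{every vertex $x$ has at least $\deg_T(x)$ neighbors in every part.}
\end{equation}
Let $Z(T)$ be the set of vertices with $\deg_T(x)>\beta d$. Let $U(T)$ be a fixed edge-maximal subgraph of $T-Z(T)$ with maximum degree at most $D$. The \emph{type} of $T$, and of $G$, is
\[
(u,h)=\big(e(U(T)),|Z(T)|\big)\ne(0,0).
\]
Note that $u\le Dn$ and $h\le\delta n/\beta$. We put $\varphi=uL+hd$.

A \emph{description} is a triple $(F,\cB,q)$ as in Proposition~\ref{prop:janson}, and its \emph{weight} is the number $w$ defined there. It \emph{covers} the graphs in $\cG(\Pi,F)$ that avoid $\cB$. Most of the remaining work goes into the following statement.

\begin{prop}\label{prop:cover}
The graphs of type $(u,h)$ in $\cF^*(\Pi)$ can be covered by $n^{O(\varphi)}$ descriptions, each with $e(F)\le2\varphi$, whose total weight is at most $\exp(-\eps\varphi/(17K))$.
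\end{prop}

\subsection{Counting the defect graphs}

Let $\cT(u,h)$ consist of all subgraphs of defect graphs of type $(u,h)$.

\begin{lemma}\label{lem:count}
Each member of $\cT(u,h)$ has at most $2uL+hd$ edges, and
\[
\sum_{T'\in\cT(u,h)}(Kp)^{e(T')}\le(16Km)^ue^{4Kdh}.
\]
\end{lemma}

\begin{proof}
Let $T$ have type $(u,h)$. Let $X$ be the set of vertices of degree $D$ in $U(T)$, and let $x=|X|\le2u/D$. By maximality, every edge of $T$ that misses $Z(T)\cup X$ belongs to $U(T)$, so there are at most $u-xD/2$ such edges. In particular, $e(T)\le u+x\beta d+hd\le2uL+hd$.

To specify a subgraph of $T$, we choose in turn the vertices of $Z(T)$ with their edges, the vertices of $X$ with their edges, and the remaining edges. Give each edge weight $Kp$. Each vertex of $Z(T)$ contributes a factor of at most $n(1+Kp)^n\le e^{3Kd}$. By~\eqref{eq:beta}, each vertex of $X$ contributes at most
\[
n\sum_{j\le\beta d}\frac{(Kpn)^j}{j!}\le n\left(\frac{2eK}\beta\right)^{\beta d}\le m^{D/2}.
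\]
The remaining edges contribute at most $2(4Km)^{u-xD/2}$. Summing over the at most $u+1$ values of $x$ gives $2(u+1)(4Km)^ue^{3Kdh}$, which implies the claim.
\end{proof}

\subsection{The low degree case}

Here we prove Proposition~\ref{prop:cover} under the assumption that
\begin{equation}\label{eq:low}
4Kdh\le\frac\eps4\,u\log m .
\end{equation}
For each $T$ of type $(u,h)$ we use one description, with $F=T$. The family $\cB$ is indexed by pairs $(f,H')$. Here $f\in U(T)$, and $H'$ is a copy of $H$ in $\Pi+f$ whose vertex set misses $Z(T)$ and contains no other edge of $U(T)$. The corresponding member of $\cB$ is $H'-f$. Every $H$-free graph in $\cG(\Pi,T)$ avoids $\cB$.

For a given $f$, the last condition on $H'$ excludes $O(Dn^{v_H-3}+un^{v_H-4})=o(n^{v_H-2})$ copies. Since $\Pi$ is $\eta$-balanced and $h\le\eta n$, it follows that $\mu\ge(1-O(\eta))u\mu_1$. By~\eqref{eq:mu-large} and the choice of $\eta$,
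\[
q:=\frac{(1+\eps)u\log m}{\sigma\mu}\quad\text{satisfies}\quad q\le1\quad\text{and}\quad q=O(L/\lambda).
\]

To bound $\Delta$, fix $(f,H')$ and a non-empty subgraph $J$ of $H'-f$ without isolated vertices. We sum $p^{e_H-1-e_J}$ over the other indices $(f',H'')$ for which $(H''-f')\cap(H'-f)=J$. Let $j=|f'\cap V(J)|$. Once $f'$ is chosen, there are $O(n^{v_H-2-v_J+j})$ choices for $H''$. We now use~\eqref{eq:bal}.
\begin{itemize}
\item If $j=0$, there are at most $u\le Dn$ choices for $f'$. The contribution is $O(Dn\lambda\,n^{-v_J}p^{-e_J})=O(\nu\lambda/L)$.
\item If $j=1$, there are $O(D)$ choices for $f'$. The contribution is $O(D\lambda\,n^{1-v_J}p^{-e_J})=O(\nu\lambda/L)$.
\item If $j=2$, then $f'=f$ by the definition of $\cB$. So $H''\ne H'$, and $J+f$ is a proper subgraph of $H'$ with at least two edges. The contribution is $O(\lambda\,n^{2-v_J}p^{-e_J})=O(\lambda n^{-c})$.
\end{itemize}
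Thus $\Delta=O(\nu\lambda/L)\mu$. By the choice of $\nu$,
\[
Kq^2\Delta=O(K\nu)\,u\log m\le\frac\eps4\,u\log m .
\]
The weight of the description is therefore at most $(Kp)^{e(T)}m^{-(1+3\eps/4)u}$. By Lemma~\ref{lem:count} and~\eqref{eq:low}, the total weight is at most
\[
(16K)^um^{-\eps u/2}\le m^{-\eps u/3}\le e^{-\eps\varphi/6}.
\]
The bounds on $e(F)$ and on the number of descriptions follow from the first assertion of Lemma~\ref{lem:count}.

\subsection{The high degree case}\label{sec:high}

Now suppose that~\eqref{eq:low} fails. Then $h\ge1$ and $\varphi\le17Kdh/\eps$, so it suffices to find descriptions of total weight at most $e^{-dh}$. Moreover, the sum in Lemma~\ref{lemma-placeholder-count} is at most $\exp(36Kdh/\eps)$.
\label{lemma-placeholder-count-anchor}

Let $z$ be an endpoint of an edge whose deletion makes $H$ $r$-colorable. Fix a proper coloring $\psi\colon V(H-z)\to[r]$, and let $z_1,\dots,z_k$ be the neighbors of $z$. Put
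\[
b=\left\lceil\frac h{2r}\right\rceil,\qquad s=\left\lfloor\frac{\beta d}{2k}\right\rfloor,\qquad\cV=\prod_{i=1}^kV_{\psi(z_i)}.
\]
A \emph{box} is a product $W_1\times\dots\times W_k\subseteq\cV$ of $s$-element sets.

\medskip\noindent\textbf{Recording the neighborhoods.}
Let $G\in\cF^*(\Pi)$ have type $(u,h)$ and defect graph $T$. Some part contains at least $h/r$ vertices of $Z(T)$. Take a maximum cut of $T$ in that part. One side of the cut contains a set $S=\{x_1,\dots,x_b\}\subseteq Z(T)$, and each $x_\ell$ has at least $\beta d/2$ neighbors on the other side. By~\eqref{eq:unfriendly}, each $x_\ell$ thus has at least $\beta d/2$ neighbors outside $S$ in every part. So we may choose for $x_\ell$ a box whose $k$ factors are disjoint subsets of $\Gamma(x_\ell)\setminus S$.

Let $E$ consist of the $bks$ edges that join each $x_\ell$ to the factors of its box. Put
\[
F=T\cup E\qquad\text{and}\qquad Z=Z(T)\cup\{x\colon\deg_E(x)>\beta d\}.
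\]
Then $e(F)\le2\varphi$ and $|Z|\le2h$, and every vertex outside $Z$ has $F$-degree at most $2\beta d\le\eta^2d$. We record $S$, $Z$, the $b$ boxes, and the graph $T\setminus E\in\cT(u,h)$. There are $n^{O(\varphi)}$ possible records, and each determines $F$. We shall assign one description to each record that occurs.

Let $A$ be the total number of boxes. Then $A(Kp)^{ks}\le(1+Kp)^{kn}\le e^{2kKd}$. There are at most $e^{dh}$ choices for $S$ and $Z$, and $e(F)=e(T\setminus E)+bks$. Consequently,
\begin{equation}\label{eq:records}
\#\{(S,Z)\}\cdot A^b(Kp)^{bks}\sum_{T'\in\cT(u,h)}(Kp)^{e(T')}\le e^{K_2dh},
\end{equation}
where $K_2=36K/\eps+2kK+1$. In particular, the sum of $(Kp)^{e(F)}$ over all records is at most $e^{K_2dh}$. Choose $\alpha>0$ with
\begin{equation}\label{eq:alpha}
\alpha^{\beta/(12kr)}\le e^{-K_2-3},
\end{equation}
and let $\tau$ be given by Lemma~\ref{lem:boxes}.

\medskip\noindent\textbf{Constructing $\cH$.}
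Given $S$, $Z$, and the boxes, we build a multiset $\cH$ of elements of $\cV$, starting from the empty one. Let $K_3=2^{k+1}(2r)^k/\tau$. For a non-empty $I\subseteq[k]$, the \emph{degree} of a tuple in $\prod_{i\in I}V_{\psi(z_i)}$ is the number of members of $\cH$ that agree with it on $I$. The tuple is \emph{heavy} if its degree exceeds $K_3bs^k/n^{|I|}$.

In step $\ell=1,\dots,b$, let $M_\ell$ consist of the elements of $\cV$ that have a coordinate in $Z$ or a currently heavy restriction. Add to $\cH$ all elements of the $\ell$th box that lie outside $M_\ell$. Call the step \emph{useful} if at least $s^k/2$ elements are added.

At all times $|\cH|\le bs^k$, so for each $I$ there are at most $n^{|I|}/K_3$ heavy tuples. Since $|\cV|\ge(n/2r)^k$ and $|Z|\le2\delta n/\beta$, we have
\[
|M_\ell|\le\frac{2^kn^k}{K_3}+k|Z|n^{k-1}\le\tau|\cV|
\]
when $\delta$ is small. The degree of a tuple stops growing once it is heavy, and one step adds at most $s^{k-|I|}$ to it. At the end, therefore, every tuple indexed by $I$ has degree at most
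\begin{equation}\label{eq:codeg}
K_3bs^kn^{-|I|}+s^{k-|I|}.
\end{equation}

\medskip\noindent\textbf{The irregular case.}
Suppose that at least $b/2$ steps are not useful. For such records we take $\cB$ to be empty. The set $M_\ell$ is determined by $Z$ and the earlier boxes. By Lemma~\ref{lem:boxes}, at most $\alpha^sA$ choices of the $\ell$th box make step $\ell$ fail to be useful. So, given $S$ and $Z$, at most $2^b\alpha^{sb/2}A^b$ sequences of boxes belong to this case. Since $sb/2\ge\beta dh/(12kr)$, it follows from~\eqref{eq:records} and~\eqref{eq:alpha} that these descriptions have total weight at most $e^{-2dh}$.

\medskip\noindent\textbf{The regular case.}
Otherwise $|\cH|\ge bs^k/4$. We index $\cB$ by pairs consisting of a member $(y_1,\dots,y_k)$ of the multiset $\cH$ and an injection $\phi\colon V(H-z)\to[n]\setminus Z$. We require that $\phi(z_i)=y_i$ for all $i$ and that $\phi(y)\in V_{\psi(y)}$ for all $y$. The corresponding member of $\cB$ is $\phi(H-z)$.

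This graph lies in $\Pi\setminus F$, since every edge of $F\cap\Pi$ meets $S\subseteq Z$. It cannot be contained in $G$, since together with the appropriate $x_\ell$ it would form a copy of $H$. Each member of $\cH$ has distinct coordinates, all outside $Z$, and so
\[
\mu=\Omega\big(bs^kn^{v_H-1-k}p^{e_H-k}\big)=\Omega(\beta^kbd\lambda).
\]

To bound $\Delta$, fix one index and consider a second index, with injection $\phi'$, whose graph shares an edge with that of the first. Let $J\subseteq H-z$ be the preimage under $\phi'$ of the shared edges, with no isolated vertices. There are $O(1)$ choices for $J$ and for the restriction of $\phi'$ to $V(J)$. Let $I=\{i\colon z_i\in V(J)\}$. The tuple of the second index is prescribed on $I$, so the number of choices for it is bounded by~\eqref{eq:codeg}. If $I=\emptyset$, the first term of~\eqref{eq:codeg} alone suffices. The rest of $\phi'$ can then be chosen in at most $n^{v_H-1-k-v_J+|I|}$ ways, and the second graph has $e_H-k-e_J$ new edges.

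Recall that $s\le pn$. By~\eqref{eq:bal}, the first term of~\eqref{eq:codeg} contributes to $\Delta/\mu$ at most a constant times
\[
K_3b\,\frac{n^{v_H-1}p^{e_H}}{n^{v_J}p^{e_J}}\le\frac{K_3b\lambda}n .
\]
Now let $I\ne\emptyset$, and let $J^+\subseteq H$ be obtained from $J$ by adding $z$ and the edges $zz_i$ with $i\in I$. It has at least two edges. By~\eqref{eq:bal}, the second term contributes at most a constant times
\[
n^{v_H-1-v_J}p^{e_H-|I|-e_J}=\frac{\lambda}{n^{v_{J^+}-2}p^{e_{J^+}-1}}\le\frac\lambda{\min\{\lambda,n^c\}}=O\left(\frac\lambda L\right).
\]
Hence $\Delta=O(K_3)\,(b/n+1/L)\lambda\mu$.

Take $q=c_1/\big(\lambda(b/n+1/L)\big)$, where the constant $c_1>0$ is small enough that $q\le1$ and $Kq\Delta\le\sigma\mu/2$. Then, for some constant $c_2>0$ that does not depend on $\delta$,
\[
\sigma q\mu-Kq^2\Delta\ge\frac{\sigma q\mu}2\ge c_2d\min\{n,bL\}\ge(K_2+2)dh .
\]
The last inequality holds because $b\ge h/(2r)$ and $n\ge\beta h/\delta$, with $\delta$ small and $L$ large. By~\eqref{eq:records}, these descriptions also have total weight at most $e^{-2dh}$. The two cases together give total weight at most $e^{-dh}$, and Proposition~\ref{prop:cover} is proved.

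\subsection{Summary}

By Lemma~\ref{lem:approx} and Corollary~\ref{cor:lower}, all but $o(|\cC|)$ members of $\cF\setminus\cC$ lie in $\cF^*(\Pi)$ for some $\eta$-balanced $\Pi$. Let $c=\eps/(17K)$, and note that there are at most $n^3$ types.

For the types with $\varphi>mn^{-2\kappa}$, we combine Proposition~\ref{prop:cover} with Proposition~\ref{prop:janson}(a). The number of graphs of these types is at most
\[
r^nn^3Q\exp(-cmn^{-2\kappa}),
\]
which is $o(|\cC|)$ by Corollary~\ref{cor:lower}.

For the other types we have $e(F)\le2\varphi\le mn^{-\kappa}$, so Proposition~\ref{prop:janson}(b) applies. The number of graphs of these types is at most
\[
\sum_{(u,h)\ne(0,0)}e^{-c(uL+hd)}\sum_\Pi N^*(\Pi)+r^nn^{O(mn^{-2\kappa})}\Lambda .
\]
The sum over $(u,h)$ tends to zero, so the first term is $o(|\cC|)$ by~\eqref{eq:sumN}. The second term is $o(|\cC|)$ by Corollary~\ref{cor:lower} and the definition of $\Lambda$. This proves the $1$-statement, and with it Theorem~\ref{thm:main}. \qed

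% The reference in the first paragraph of Section 7.6 is to Lemma 7.3.
\makeatletter
\global\expandafter\let\csname r@lemma-placeholder-count\expandafter\endcsname\csname r@lem:count\endcsname
\immediate\write\@auxout{\string\newlabel{lemma-placeholder-count}{{7.3}{}{}{}{}}}
\makeatother

\end{document}
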